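\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\N}{\mathfrak N}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bfm}{\mathbf m}
\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf n}
\newcommand{\snb}{\bar{\mathsf n}}
\newcommand{\sw}{\mathsf w}
\newcommand{\su}{\mathsf u}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\backslash}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
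\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{Two moments of central $L$-values of Hilbert modular forms with an application to Burgess and Weyl bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the first and second moments of $L(1/2,\pi_E\otimes\Omega)$, where $\pi$ runs over Hilbert modular forms with level of norm $N$ and $\Omega$ is an anticyclotomic character, with conductor of norm $C$, of a fixed CM extension. Under mild conditions on $\Omega$ we deduce the Burgess bound $(NC)^{3/8+\eps}$ for all $N\le C$. When the conductor has only small prime factors we obtain the Weyl bound $(NC)^{1/3+\eps}$ for all $N\le C^{1/2}$, in the setting where Feigon and Whitehouse obtained it for $N\asymp C^{1/2}$.
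\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

This paper concerns the size of twisted base change $L$-values when the level and the twist vary together. Fix a totally real field $F$, a CM extension $E/F$ and positive integers $\bk=(k_v)_{v\mid\infty}$. Write $\F(\N,2\bk)$ for the set of cuspidal representations of $\PGL(2,\A_F)$ generated by Hilbert newforms of level $\N$ and weight $2\bk$. Let $\Omega$ be a character of $\A_F^\times E^\times\bs\A_E^\times$, with weights $\bfm=(m_v)$, ring class conductor $\ff\subset\OO_F$ and automorphic induction $\sigma_\Omega$. We always take $\N$ prime to $\ff$, and we put
\[
N=|\N|,\qquad C=|\ff|^2,\qquad Q=NC,\qquad \LL(\pi)=L_{fin}(1/2,\pi\times\sigma_\Omega).
\]
The $L$-function has conductor of size $Q^2$. The convexity, Burgess and Weyl bounds for $\LL(\pi)$ are therefore $Q^{1/2+\eps}$, $Q^{3/8+\eps}$ and $Q^{1/3+\eps}$.

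Feigon and Whitehouse \cite{FW} work under the following condition.
\begin{itemize}
\item[(A)] The ideal $\N$ is a product of distinct primes which are inert in $E$, their number is congruent to $[F:\Q]$ modulo 2, and $|m_v|<k_v$ for all $v\mid\infty$.
\end{itemize}
They find an exact formula for a weighted average of the non-negative numbers $\LL(\pi)$, and derive from it that
\begin{equation}\label{FWbound}
\sum_{\pi\in\F(\N,2\bk)}\LL(\pi)\ll Q^\eps\,(N+C^{1/2}).
\end{equation}
For a single $\pi$ this is subconvex when $C^\delta\le N\le C^{1-\delta}$. It has Burgess strength for $C^{1/3}\le N\le C^{3/5}$, and Weyl strength only at $N\asymp C^{1/2}$. Our first result contains \eqref{FWbound} as the case $\fa=\OO_F$.

\begin{theorem}\label{thm1}
Assume (A). For every ideal $\fa$ dividing $\ff$,
\[
\sum_{\pi\in\F(\N,2\bk)}\LL(\pi)\ll_{F,E,\bk,\eps}Q^\eps\left(N|\fa|^2+\frac{C^{1/2}}{|\fa|}\right).
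\]
\end{theorem}

Our second result is the corresponding bound for the second moment. It does not require (A). Let $\theta\le 7/64$ be an admissible exponent towards the Ramanujan conjecture for $\GL(2)/F$; by \cite{BB} the value $7/64$ is admissible. Let $\mathfrak s$ be the part of $\N\ff$ supported on the primes dividing $2\Delta_E$, where $\Delta_E$ is the discriminant of $E$.

\begin{theorem}\label{thm2}
Assume $\Omega^2\ne1$. For every ideal $\fb$ dividing $\ff$,
\[
\sum_{\pi\in\F(\N,2\bk)}|\LL(\pi)|^2\ll_{F,E,\bk,\bfm,\mathfrak s,\eps}Q^\eps\left(N|\fb|+\frac{N^{1/2+\theta}C}{|\fb|^{1/2}}\right).
\]
\end{theorem}

Suitable choices of $\fa$ and $\fb$ give the following subconvex bounds. Let $P$ be the largest norm of a prime dividing $\ff$, with $P=1$ if there is none.

\begin{theorem}\label{thm3}
Let $\pi\in\F(\N,2\bk)$.
\begin{enumerate}
\item If $\Omega^2\ne1$ then $\LL(\pi)\ll Q^\eps(N^{1/2}C^{1/4}+N^{1/4+\theta/2}C^{3/8})$. In particular
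\[
\LL(\pi)\ll Q^{3/8+\eps}\quad\text{for all }N\le C.
\]
\item If (A) holds then
\[
\LL(\pi)\ll P^{2/3}Q^{1/3+\eps}\quad\text{for all }N\le C^{1/2}.
\]
\item If $\Omega^2\neq1$ then
\[
\LL(\pi)\ll Q^\eps\left(P^{1/4}Q^{1/(3-2\theta)}+N^{1/2}\right)\quad\text{for all }N\ge C^{1/2}.
\]
\end{enumerate}
The implied constant is as in Theorem \ref{thm1} in part 2, and as in Theorem \ref{thm2} otherwise.
\end{theorem}

Part 1 gives the Burgess bound on the whole range in which \eqref{FWbound} is subconvex, endpoints included, and it allows $\ff$ to be prime. Parts 2 and 3 are strongest when $P\le Q^\eps$, for instance in an anticyclotomic tower. There part 3 gives the exponent $32/89<0.36$ for $C^{1/2}\le N\le C^{64/25}$. Under the Ramanujan conjecture it extends the Weyl bound up to $N=C^2$.

One would like the Weyl bound for all $N$ and all $\Omega$, and we fall short of this. We do not reach it for general prime $\ff$ or for $N>C^2$, and for $C^{1/2}<N\le C^2$ we reach it only conditionally.

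We now compare these results with earlier work. Subconvexity with a small saving is known in much greater generality, by Michel and Venkatesh \cite{MV} and by Hu, Michel and Nelson \cite{HMN}. Humphries and Yang \cite{HY} prove that $L(1/2,\pi\times\pi')\ll C(\pi')^{5/2+\eps}C(\pi)^{1/2-1/64+\eps}$, where $C(\cdot)$ is the analytic conductor, and Yang \cite{Ya2} raises the saving to $1/60$. Yang's Burgess bound over number fields \cite{Ya1}, applied to $\pi_E$, gives the exponent $3/8$ in $C$ but no saving in $N$. For a fixed form over $\Q$, the Weyl bound for twists of prime power conductor is due to Blomer and Mili\'cevi\'c \cite{BM}.

Second moments with two varying levels were studied over $\Q$ by Holowinsky and Munshi \cite{HM} and by Ye \cite{Ye}. Closest to our theorems are the moments of Khan \cite{Kh1,Kh2}. These are the analogues, for Dirichlet twists with prime level and modulus, of the cases $\fa=\OO_F$ and $\fb=\OO_F$. Hybrid Weyl bounds were obtained by Hu and Nelson \cite{HN}, Hu \cite{Hu} and Peng \cite{Pe} from first moment bounds of the same shape as Theorem \ref{thm1}. In those papers $\pi$ is deeply ramified at a fixed prime, whereas here $\N$ may be prime.

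\subsection{About the proof}

In both theorems we treat $\pi$ as an oldform at the primes dividing $\ff$. This enlarges the family without changing the conductor. The idea goes back to Bykovskii \cite{By}, and its archimedean counterpart appears in the work of Jutila and Motohashi \cite{JM}.

\subsubsection{The first moment}

We start from Waldspurger's formula, as in \cite{FW}, and average the test vector against $\Omega$ over the units of the order of conductor $\ff\fa^{-1}$. This preserves the period and divides the square of the norm by about $|\fa|$. The new vector is an eigenvector for a group of volume about $(N|\fa|^2)^{-1}$. We apply the relative trace formula to this group and bound the orbital integrals by counting on the tree, in the manner of \cite{ELMV}.

\subsubsection{The second moment}

Here we bound the moment by the norm of an average of translates of $\Theta\cdot\EE$, where $\Theta\in\sigma_\Omega$ and $\EE$ is an incomplete Eisenstein series. Following \cite{MV}, and also \cite{BJN}, we expand the square and regroup the four factors as $(\Theta\overline\Theta)(\EE\overline\EE)$. The spectral gap at $\N$ then saves $N^{1/2-\theta}$. The main work is to save a further $|\fb|^{1/2}$, and this turns out to be a local problem. If $\p^2\mid\ff$ we solve it by stationary phase. If $\p$ divides $\ff$ exactly once it leads to a hypergeometric sum, of the kind met by Conrey and Iwaniec \cite{CI} and by Petrow and Young \cite{PY}.

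\subsection{About the paper}

\subsubsection{Summary of conditions}

Condition (A) places the toric period on a definite quaternion algebra. The condition $\Omega^2\ne1$ says that $\sigma_\Omega$ is cuspidal. The dependence on $\mathfrak s$ arises because we make the local estimates only at odd primes which are unramified in $E/\Q$. It can be ignored if $\N$ is squarefree and $\ff$ is prime to $2\Delta_E$.

\subsubsection{Outline of the paper}

Section \ref{first} treats both sides of the relative trace formula. Section \ref{local} contains the local estimates for the second moment, and Section \ref{second} the global argument. The three theorems are deduced in Section \ref{main}.

\section{Notation}

We write $\A=\A_F$, $\eta$ for the quadratic character of $E/F$, and $\fd$ for the relative discriminant. At a finite place $v$ we have the ring of integers $\OO_v$, the prime $\p_v=(\varpi_v)$ and its norm $q_v$. The exponent $n_v$ of $\ff$ is the least $n$ for which $\Omega_v$ is trivial on $(\OO_v+\p_v^n\OO_{E_v})^\times$. For $v\mid\infty$ we have $\Omega_v(z)=(z/\bar z)^{m_v}$. Field norms and reduced norms are denoted by $\Nm$. Without a subscript or superscript, $L$-functions include their gamma factors.

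In $G=\GL(2)$ let $Z$ be the center and $B$ the upper triangular subgroup, and put
\[
\sa(t)=\sm t001,\quad \sn(x)=\sm1x01,\quad\snb(x)=\sm10x1,\quad\sw=\sm01{-1}0 .
\]
Let $K_v=G(\OO_v)$, with congruence subgroups $K(\p_v^r)\subset K_0(\p_v^r)$. Let $\mathbf K$ be the product of the $K_v$ and of $\mathrm{SO}(2)$ at each real place. The height is given by $\hgt(z\sn(x)\sa(t)\kappa)=|t|$ for $z\in Z(\A)$ and $\kappa\in\mathbf K$. Harish-Chandra's function $\Xi(g)=\int_{\mathbf K}\hgt(\kappa g)^{1/2}d\kappa$ satisfies $\Xi(\sa(\varpi_v^r))\le(r+1)q_v^{-r/2}$ for $r\ge0$. Groups act on functions by right translation.

We write $X\lle Y$ if $X\ll Q^\eps Y$ for all $\eps>0$, with constants as in the theorem being proved. Thus a product over $v\mid\N\ff$ of factors $O(v(\N\ff)^{O(1)})$ is $\lle1$.

\subsection{Normalization of measures}

In Section \ref{first} we use the measures of \cite{FW} on the adelic groups. Elsewhere $\OO_v$, $\OO_v^\times$ and $K_v$ have volume one, and $[G]=Z(\A)G(F)\bs G(\A)$ carries the measure $|t|^{-1}dx\,d^\times t\,d\kappa$. The symbol $\avg$ denotes a mean value. The additive character $\psi$ of $F\bs\A$ is the standard one, so it is unramified away from $\Delta_E$.

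\section{The relative trace formula}\label{first}

In this section we assume (A). Let $D\supset E$ be the quaternion algebra ramified at the infinite places and at $\N$, and let $T\subset G'$ be the groups $E^\times/F^\times\subset D^\times/F^\times$. Choose a maximal order $R$ with $R_v\cap E_v=\OO_v+\p_v^{n_v}\OO_{E_v}$ for all finite $v$. The image of $\prod R_v^\times$ in $G'$ has volume $\gg N^{-1}$. Put $\mathcal P(\phi)=\int_{T(F)\bs T(\A)}\phi(t)\overline{\Omega(t)}\,dt$.

We use the following form of Waldspurger's formula; see \cite[Theorem 4.1]{MW} and \cite[Section 3.3]{FW}.

\begin{fact}\label{period}
For $\pi\in\F(\N,2\bk)$ let $\phi_\pi$ be a unit vector in the Jacquet--Langlands transfer of $\pi$ to $G'$ which is fixed by $\prod R_v^\times$ and on which $E_\infty^\times$ acts by $\Omega_\infty$. Then
\[
|\mathcal P(\phi_\pi)|^2=c\,\frac{\LL(\pi)}{C^{1/2}L_{fin}(1,\pi,Ad)}\prod_{v\mid\ff}L(1,\eta_v)^2\prod_{v\mid\N}(1-q_v^{-1}),
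\]
where $c>0$ depends only on $F,E,\bk,\bfm$.
\end{fact}

Since $L_{fin}(1,\pi,Ad)\ll N^\eps$, it follows that $0\le\LL(\pi)\lle C^{1/2}|\mathcal P(\phi_\pi)|^2$.

For $v\nmid\N$ the maximal orders of $D_v$ are the vertices of a tree. Let $A\subset D_v$ be a quadratic \'etale algebra. The vertices containing $\OO_A$ form a point, an edge or a line, which we call the core of $A$. A vertex at distance $r$ from the core meets $A$ in $\OO_v+\p_v^r\OO_A$.

\subsection{Spectral side}

Write $\ff=\fa\fg$ and $a_v=v(\fa)$. Let $R'_v$ be the vertex reached from $R_v$ by $a_v$ steps towards the core of $E_v$; thus $R'_v=R_v$ if $v\nmid\fa$. Then $R_v'\cap E_v=\OO_v[\omega_v]$, where $(\omega_v-\bar\omega_v)^2$ generates $\fd\fg^2\OO_v$. Define
\[
U_v=\OO_v[\omega_v]^\times,\qquad
H_v=\begin{cases}U_v(1+\varpi_v^{a_v}R'_v)&\text{if }v\mid\fa,\\ R_v^\times&\text{otherwise,}\end{cases}
\]
and let $U$ and $H$ be the images of their products in $G'$. The index of $H_v$ in $R_v'^\times$ is at most $2q_v^{2a_v}$. Hence
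\begin{equation}\label{vols}
\vol(H)^{-1}\lle N|\fa|^2,\qquad \vol(U)\lle|\fg|^{-1},\qquad H\cap T(\A)=U.
\end{equation}

\begin{lemma}\label{shrink}
The vector $\phi'_\pi=\avg_{t\in U}\overline{\Omega(t)}\,t\phi_\pi$ satisfies $\mathcal P(\phi'_\pi)=\mathcal P(\phi_\pi)$ and $\|\phi'_\pi\|^2\lle|\fa|^{-1}$.
\end{lemma}

\begin{proof}
The first claim is the equivariance of $\mathcal P$. Next, $\|\phi'_\pi\|^2$ is the product over $v\mid\fa$ of the mean over $U_v$ of $\overline\Omega$ times the spherical function of $\pi_v$. Put $U^{(r)}=(\OO_v+\p_v^r\OO_{E_v})^\times$. For $r<n_v$, an element of $U^{(r)}$ outside $U^{(r+1)}$ moves $R_v$ by the distance $2(n_v-r)$. So on $U_v$ the spherical function equals $\sum_{r\le n_v}c_r1_{U^{(r)}}$, with $|c_{n_v}|\le2$. As $\Omega$ is non-trivial on $U^{(r)}$ for $r<n_v$, the mean is at most $2[U_v:U^{(n_v)}]^{-1}\le4q_v^{-a_v}$.
\end{proof}

For $v\mid\fa$ the group $1+\varpi_v^{a_v}R'_v$ lies in $R_v^\times$ and is normalized by $U_v$, so it fixes $\phi_\pi'$. We may assume that some $\phi'_\pi$ is non-zero. Then $H$ acts on all the $\phi'_\pi$ by one character $\chi$. Let
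\[
f=f_\infty\otimes\vol(H)^{-1}\bar\chi1_H,
\]
where $f_\infty$ is the normalized matrix coefficient which projects onto the archimedean component of $\phi_\pi$. Then $f$ acts on $L^2(G'(F)\bs G'(\A))$ as an orthogonal projection fixing every $\phi'_\pi$. The sum of $|\mathcal P(\phi)|^2$ over an orthonormal basis of its image is
\[
I(f)=\iint_{(T(F)\bs T(\A))^2}\sum_{\gamma\in G'(F)}f(t_1^{-1}\gamma t_2)\,\Omega(t_1^{-1}t_2)\,dt_1\,dt_2 .
\]
Bessel's inequality, Fact \ref{period} and Lemma \ref{shrink} now give
\begin{equation}\label{spec1}
\sum_{\pi\in\F(\N,2\bk)}\LL(\pi)\lle|\fg|\,I(f).
\end{equation}

\subsection{Geometric side}

Write $D=E\oplus E\mathbf j$ with $\mathbf j\alpha=\bar\alpha\mathbf j$. The $T(F)$ double coset of $\gamma=\alpha+\beta\mathbf j$ is determined by $\xi=\Nm(\beta\mathbf j)/\Nm(\gamma)\in F$, which lies in $[0,1]$ at every real place. The coset is regular if $\xi\ne0,1$, and its stabilizer in $T\times T$ is then trivial. For regular $\gamma$ let $\nu(\gamma)=\prod_v\nu_v(\gamma)$ be the number of pairs $(t_1,t_2)\in(T(\A_{fin})/U)^2$ with $t_1^{-1}\gamma t_2\in H$.

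\begin{lemma}\label{orbital}
If $\nu(\gamma)\ne0$ then the ideal $\fm=\xi\fd\fg^2\fa^{-2}\N^{-1}$ is integral. Moreover $\nu(\gamma)\lle|\mathfrak h|$, where $\mathfrak h$ is the largest divisor of $\fg$ whose square divides $\fm$.
\end{lemma}

\begin{proof}
Fix a finite place and drop it from the notation. Put $\Delta=(\omega-\bar\omega)^2$ and $\delta=\varpi^{-a}(\gamma^{-1}\omega\gamma-\omega)$. A direct calculation gives
\[
\tr\delta=0,\quad\Nm\delta=-\varpi^{-2a}\Delta\xi,\quad\Nm(\omega\delta-\delta\omega)=\varpi^{-2a}\Delta^2\xi(1-\xi).
\]
Elements of $H_v$ commute with $\omega$ modulo $\varpi^aR'$. So if $(t_1,t_2)$ is counted, the order $t_2R't_2^{-1}$ contains both $\omega$ and $\delta$. In particular $\Nm\delta$ is integral. If $v\mid\N$ then $\Nm\delta\in\p$, because the residue field of $R'$ is commutative; also $\nu_v\le1$ in this case. Hence $\fm$ is integral, and so is $\fm'=(1-\xi)\fd\fg^2$. Both have norm $O(C)$.

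Now let $v\nmid\N$. The vertex $t_2R't_2^{-1}$ determines the class of $t_2$, and hence that of $t_1$. So $\nu_v$ is at most the size of the set $\mathcal V$ of vertices containing $\omega$ and $\delta$.

If two of these are at distance $\ell$, then $\omega$ and $\delta$ are simultaneously triangular modulo $\p^\ell$, and the norm of their commutator lies in $\p^\ell$. Thus $\mathcal V$ has diameter at most $v(\fm\fm')$. Further, $\mathcal V$ lies within $v(\fg)$ of the core of $E_v$, and within $v(2)+\lfloor v(\fm)/2\rfloor$ of the core of $F_v[\delta]$. Let $r$ be the smaller of these two numbers, and project $\mathcal V$ to the corresponding core. The image has at most $1+v(\fm\fm')$ points. Each fiber has at most $3q^r$ points, and just one if $r=0$. Multiplying over $v$ gives the bound.
\end{proof}

\begin{proposition}\label{geom1}
We have $I(f)\lle N|\fa|^2|\fg|^{-1}+1$.
\end{proposition}

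\begin{proof}
The function $f_\infty$ is bounded and $T(F_\infty)$ is compact. The two irregular cosets normalize $T$, so they contribute $O(\vol(H)^{-1}\vol(U))$. The regular cosets contribute $O(\vol(H)^{-1}\vol(U)^2\sum\nu(\gamma))$. A fractional ideal $\mathfrak I$ has $O(|\mathfrak I|^{-1})$ non-zero elements which are bounded by 1 at all real places. By Lemma \ref{orbital},
\[
\sum\nu(\gamma)\lle\sum_{\mathfrak h\mid\fg}|\mathfrak h|\,\frac{|\fg|^2}{|\mathfrak h|^2N|\fa|^2}\lle\frac{|\fg|^2}{N|\fa|^2}.
\]
It remains to insert \eqref{vols}.
\end{proof}

\section{Local estimates}\label{local}

In this section $v$ divides $\ff$ but not $2\Delta_E$, and we omit it from the notation. The local component $\sigma$ of $\sigma_\Omega$ has conductor $\p^{2n}$ and unramified central character. We realize it in its Kirillov model inside $L^2(F_v^\times)$, where the newvector is $W^\circ=1_{\OO^\times}$. Fix $0\le b\le n$ and put
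\[
e=2n-b,\quad W=\sa(\varpi^e)W^\circ=1_{\varpi^{-e}\OO^\times},\quad V=\sigma^{K(\p^e)},\quad J=\sa(\varpi^e)K\sa(\varpi^{-e}).
\]
Since $e\ge b$ we have $W\in V$. Each eigenspace of $\sa(\OO^\times)$ in $V$ is a translate of the space of vectors of level $\p^{2e}$ in a twist of $\sigma$. By newvector theory \cite{Ca} it has dimension at most $2e+1$. Hence
\begin{equation}\label{dimV}
\dim V\le(2e+1)q^e .
\end{equation}
The implied constants in the estimates at a single place are absolute.

\subsection{The case $(b,n)\ne(1,1)$}

Let $\iota$ be any $G(F_v)$-equivariant linear map from $\sigma\otimes\bar\sigma$ to a unitary representation. Let $\|\iota\|$ be the Hilbert--Schmidt norm of its restriction to $V\otimes\bar V$. For $y,y'\in\OO$ put
\[
w_{y,y'}=\sn(y)W\otimes\overline{\sn(y')W},\qquad w_x=w_{x,0}.
\]
Thus $w_{y,y'}$ is the function $\psi(yt-y't')$ on $(\varpi^{-e}\OO^\times)^2$. Let $\Pi_r$ denote the mean over $\sn(\p^{e-r})$. For $r\geq1$ it restricts this function to the set $t'/t\in1+\p^r$, while $\Pi_0$ fixes it.

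Fix $x\in\OO$ and put
\[
i=\min(v(x),e),\qquad j=\lfloor b/2\rfloor,\qquad l=\lceil b/2\rceil.
\]
Let $P_x$ denote the mean over $J_x=J\cap\sn(x)J\sn(-x)$. Our goal is to bound $P_x\iota(w_x)$, and we need three lemmas. The first is a form of the stability of $\eps$-factors.

\begin{lemma}\label{stable}
Suppose $1\le l\le2n/3$. There is a $c_0$ of valuation $-2n$ such that $(\snb(z)W)(t)=\psi(c_0z/t)W(t)$ for all $z\in\p^{j}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $F_v^\times$ trivial on $\varpi$ and on $1+\p^l$. The local functional equation and the inductivity of $\eps$-factors \cite{JL} give $\sw(\chi W^\circ)=c\,\Gamma(\chi)\chi^{-1}1_{\varpi^{-2n}\OO^\times}$, where $c$ is independent of $\chi$ and
\[
\Gamma(\chi)=\int_{\varpi^{-n}\OO_E^\times}\Omega^{-1}(\alpha)\chi(\Nm\alpha)\psi(\tr\alpha)\,d\alpha .
\]
Write $\OO_E=\OO[\delta]$ with $\bar\delta=-\delta$ a unit. Scaling $\alpha$ by $1+\p^l$ shows that only $\alpha$ with $\tr\alpha\in\p^{-l}$ contribute. These are the elements $\alpha=\varpi^{-n}t\delta(1+s\delta)$ with $t\in\OO^\times$ and $s\in\p^{n-l}$.

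The product $(1+s\delta)(1+s'\delta)$ is a scalar multiple of $1+\frac{s+s'}{1+ss'\delta^2}\delta$, and $3(n-l)\ge n$. So $s\mapsto\Omega(1+s\delta)$ is an additive character of $\p^{n-l}$. It equals $\psi(2\varpi^{-n}t_0\delta^2s)$ for some unit $t_0$, and the integral over $s$ forces $t\equiv t_0 \bmod\p^l$. Since $s^2\in\p^l$, we find $\Gamma(\chi)=\chi(c_1)\Gamma(1)$ with $c_1=-\varpi^{-2n}t_0^2\delta^2$.

By linearity, $\sw(\lambda W^\circ)(t)=\lambda(c_1/t)(\sw W^\circ)(t)$ for every function $\lambda$ on $\OO^\times/(1+\p^l)$. Take $\lambda(t)=\psi(-c_1z/t)$ with $z\in\p^{2n-l}$. Then $\sw(\lambda W^\circ)=\sn(-z)\sw W^\circ=\sw\snb(z)W^\circ$. Applying $\sa(\varpi^e)\sw^{-1}$ gives the lemma with $c_0=-c_1$.
\end{proof}

\begin{lemma}\label{count}
We have $\|\iota(w_x)\|^2\le8q^{i-2e}\|\iota\|^2$ and
\[
\|\iota(\Pi_jw_x)\|^2\ll n\,q^{i-2e}\min(1,q^{i-j})\,\|\iota\|^2 .
\]
\end{lemma}

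\begin{proof}
By Plancherel, $\sum_{y\in\OO/\p^e}|\langle w,\sn(y)W\rangle|^2\le2\|w\|^2$ for all $w$. Hence $\sum_{y,y'}\|\iota'(w_{y,y'})\|^2\le4\|\iota'\|^2$ for any linear map $\iota'$ on $V\otimes\bar V$. There are at least $q^{2e-i}/2$ pairs with $\min(v(y-y'),e)=i$, and their vectors $w_{y,y'}$ are $B(\OO)$-translates of $w_x$. This gives the first bound, and the second if $i\ge j$.

Let $i<j$. As $2j\le e$, the group $K(\p^{e-j})$ acts on $V\otimes\bar V$ through the characters $1+\varpi^{e-j}X\mapsto\psi(\varpi^{-j}\tr\zeta X)$, where $\zeta\in M(2,\OO/\p^j)$ has trace zero. Let $\mathcal Q$ be the projection onto the eigenspaces with
\begin{equation}\label{zeta}
\zeta=\sm\alpha\beta0{-\alpha},\qquad v(\alpha)=i.
\end{equation}
Suppose $v(y-y')=i$. Then $\Pi_jw_{y,y'}$ is fixed by $\sn(\p^{e-j})$. The element $\sa(1+\varpi^{e-j}z)$ multiplies it by $\psi(\varpi^{e-j}z(yt-y't'))$, and $\varpi^e(yt-y't')$ has valuation $i$ on its support. So $\Pi_jw_{y,y'}$ lies in the image of $\mathcal Q$. Taking $\iota'=\iota\mathcal Q\Pi_j$ above, we get
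\[
\|\iota(\Pi_jw_x)\|^2\le8q^{i-2e}\tr(\iota^*\iota\mathcal Q)\le8q^{i-2e}\|\iota\|^2\,\Big\|\avg_{\kappa\in K}\kappa\mathcal Q\kappa^{-1}\Big\|_{op}.
\]

The operator norm is at most the largest measure, for $\zeta$ as in \eqref{zeta}, of the set of $\kappa$ such that $\kappa^{-1}\zeta\kappa$ is upper triangular. The first column $(a,c)$ of such a $\kappa$ satisfies $c(2\alpha a+\beta c)\in\p^j$. For each $c$ with $v(c)=r<j$, this confines $a$ to a set of measure at most $q^{i+r-j}$. The total measure is therefore at most $2(j+1)q^{i-j}$.
\end{proof}

Let $T_0$ be the diagonal subgroup of $K$. The matrices $\su(s)=\sm{1+s}{-s}s{1-s}$ form the unipotent subgroup which fixes the point $1\in\mathbf P^1$.

\begin{lemma}\label{newvec}
Let $\Phi$ be a vector in a unitary representation of $K$, fixed by $T_0K(\p^d)$ with $d\ge1$. If $d\ge2$, suppose that its means over $\sn(\p^{d-1})$ and over $\snb(\p^{d-1})$ vanish. If $d=1$, suppose that its mean over $K$ vanishes. Then for $0\le r\le d$,
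\[
\Big\|\avg_{s\in\p^{d-r}}\su(s)\Phi\Big\|^2\le5q^{-r}\|\Phi\|^2 .
\]
\end{lemma}

\begin{proof}
First let $d\ge2$. The left side is the mean of $\varphi(s)=\langle\su(s)\Phi,\Phi\rangle$. If $1+s$ is a unit then $\su(s)\in T_0\snb(s)\sn(-s)T_0$. So for units $\lambda,\mu$ such that $1+\lambda\mu s$ is a unit,
\[
\varphi(\lambda\mu s)=\langle\sn(-\lambda^2s)\Phi,\snb(-\mu^2s)\Phi\rangle .
\]
Averaging over $\lambda\in1+\p$ shows that $\varphi$ has mean zero on $s(1+\p)$ when $v(s)\le d-2$. This includes $s\equiv-1$, because $\varphi(-s)=\overline{\varphi(s)}$. When $v(s)=d-1$ we average over all units $\lambda$ and $\mu$. Quadratic Gauss sums show that each average multiplies the norm of $\Phi$ by at most $(\sqrt q-1)^{-1}$. The left side is thus at most $q^{-r}(1+(q-1)(\sqrt q-1)^{-2})\|\Phi\|^2$, which suffices.

Now let $d=r=1$. Then $\Phi$ generates a representation of $\PGL(2,\Fq)$ with no one-dimensional constituent. Consider the projections onto the vectors fixed by each of the $q+1$ unipotent radicals. Their sum is central, and taking traces shows that it acts on each constituent by a scalar which is at most 2. The group $T_0$ permutes $q-1$ of them transitively, ours among them. So the left side is at most $2(q-1)^{-1}\|\Phi\|^2$.
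\end{proof}

\begin{proposition}\label{depth}
If $(b,n)\ne(1,1)$ then $\|P_x\iota(w_x)\|^2\ll n\,q^{2i-b-2e}\|\iota\|^2$.
\end{proposition}

\begin{proof}
For $i\ge b$ this follows from the first bound of Lemma \ref{count}. So let $i<b$. Then $n\ge2$ and $1\le l\le2n/3$.

\emph{Step 1: a partial average.} For $z\in\p^j$ with $1+zx$ a unit, put $t_z=\sm{1+zx}0z1$. We have $\sn(-x)t_z\sn(x)=\sm10z{1+zx}$, so $t_z\in J_x$. Let $w'_x$ be the mean of $t_zw_x$ over these $z$. Then $P_xw'_x=P_xw_x$, and Lemma \ref{stable} gives $w_x'=\mu_xw_x$ with
\[
\mu_x(t,t')=\avg_z\psi\left(\frac{c_0z}t-\frac{c_0z}{(1+zx)t'}\right).
\]
Here $c_0/t$ and $c_0/t'$ have valuation $-b$. If $b$ is even or $i\ge1$, then $z^2x\in\p^b$, and so $w'_x=\Pi_lw_x$. We call this the linear case.

Otherwise $b=2j+1$ and $x$ is a unit. For $j\ge1$, the function $\mu_x$ vanishes unless $t'/t\in1+\p^j$, and is then a normalized quadratic Gauss sum. For $j=0$ it is a normalized Kloosterman sum times a phase, and Weil's bound applies. In both cases $\Pi_jw'_x=w'_x$ and $|\mu_x|\le3q^{-1/2}$.

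The function $\mu_x$ depends only on $t,t'$ modulo $\p^{l-e}$ and on $x$ modulo $\p$. Multiplication by it therefore acts on the family $w_{x+s,s'}$, indexed by $s,s'\in\p^{e-l}/\p^e$, as a convolution. Plancherel gives
\[
\sum_{s,s'}\|\iota(\mu_x\Pi_jw_{x+s,s'})\|^2\le9q^{-1}\sum_{s,s'}\|\iota(\Pi_jw_{x+s,s'})\|^2.
\]
Since $l<e$ we have $\mu_x\Pi_jw_{x+s,s'}=\sn(s')w'_{x+s-s'}$. Also $w'_{\lambda x}=\sa(\lambda)w'_x$ for units $\lambda$. So the terms on each side are all equal, and
\begin{equation}\label{gauss}
\|\iota(w_x')\|^2\le9q^{-1}\|\iota(\Pi_jw_x)\|^2 .
\end{equation}

\emph{Step 2: the hypothesis of Lemma \ref{newvec}.} Put $d=e-i\geq1$ and $g=\sm101{-x}$. Then
\[
gJ_xg^{-1}=T_0K(\p^d),\qquad g\sn(xs)g^{-1}=\su(s).
\]
Suppose $d\ge2$ and put $\Phi=P_x\iota(w_x)$. The mean of $w_x$ over $\sa(1+\p^{d-1})$ vanishes, and so does its mean over $\sn(x)\sa(1+\p^{d-1})\sn(-x)$. Conjugation by $g$ turns these two groups into $\{\sm{1+s}0s1\}$ and $\{\sm1s0{1+s}\}$, with $s\in\p^{d-1}$. They lie in the groups $\snb(\p^{d-1})T_0K(\p^d)$ and $\sn(\p^{d-1})T_0K(\p^d)$ respectively. Hence $g\Phi$ satisfies the hypothesis of Lemma \ref{newvec}.

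Suppose $d=1$, which forces $b=e$. Let $\Phi_0$ be the mean of $\iota(w_x)$ over the group $g^{-1}Kg=\sa(\varpi^{e-1})K\sa(\varpi^{1-e})$, and put $\Phi=P_x\iota(w_x)-\Phi_0$. Again $g\Phi$ satisfies the hypothesis. The vector $\Phi_0$ is the same for all $x$ of valuation $e-1$, and $\sum_{x\in\p^{e-1}/\p^e}w_x=0$. By Lemma \ref{count},
\[
\|\Phi_0\|^2\le(q-1)^{-2}\|\iota(w_0)\|^2\ll q^{-e-2}\|\iota\|^2=q^{2i-b-2e}\|\iota\|^2 .
\]
So in either case it remains to bound $\Phi$.

\emph{Step 3: conclusion.} Let $r=\min(l,d)$ in the linear case, and $r=j$ otherwise. Then $\Pi_r$ fixes $w_x'$, so
\[
\|\Phi\|^2=\langle\Phi,\iota(w'_x)\rangle=\langle\Pi_r\Phi,\iota(w'_x)\rangle .
\]
Lemma \ref{newvec} now gives $\|\Phi\|^2\le5q^{-r}\|\iota(w'_x)\|^2$. We bound the right side by Lemma \ref{count}. In the linear case we use $\|\iota(w_x')\|\le\|\iota(\Pi_jw_x)\|$. The resulting power of $q$ is $q^{2i-j-l-2e}$ if $r=l$, and $q^{2i-3e}$ if $r=d$. In the other case \eqref{gauss} gives $q^{-2j-1-2e}$. Each of these is at most $q^{2i-b-2e}$.
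\end{proof}

\subsection{The case $b=n=1$}

Call an irreducible representation $\rho$ of $\PGL(2,\Fq)$ regular if it is neither one-dimensional nor the Steinberg representation. We recall some facts from \cite{PS}, writing $\psi$ for a non-trivial character of $\Fq$. A regular $\rho$ is attached to a quadratic \'etale algebra $A/\Fq$ and a non-trivial character $\omega$ of $A^\times/\Fq^\times$. Its Kirillov model identifies the complement of the $\sn(\Fq)$-fixed vectors with the functions on $\Fq^\times$. The constant function $W^\rho=1$ spans the vectors fixed by the diagonal torus. Modulo $\sn(\Fq)$-fixed vectors, the Weyl element sends a character $\chi$ to $\pm q^{-1}\chi(\pm1)\tau_\rho(\chi)\bar\chi$, where
\[
\tau_\rho(\chi)=\sum_{z\in A^\times}\omega(z)\chi(\Nm z)\psi(\tr z).
\]
The first sign depends only on $\rho$, and the second only on the choice of Weyl element.

Let $X=\mathbf P^1(\Fq)$. For $u\ne x$ in $X$, let $W^\rho_{ux}$ be the translate of the unit vector $W^\rho$ by any element which takes $(\infty,0)$ to $(u,x)$. Put $W^\rho_{uu}=0$. For distinct $u,x,y$ we have
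\begin{equation}\label{simplex}
W^\rho_{xu}=\pm W^\rho_{ux},\qquad\langle W^\rho_{ux},W^\rho_{uy}\rangle=-\frac1{q-1},\qquad\sum_{x'\in X}W^\rho_{ux'}=0,
\end{equation}
with a sign depending only on $\rho$. Now expand $W^\rho_{\infty x}(t)=\psi(xt)$ in multiplicative characters, and write $\tau(\chi)$ for the Gauss sum. For $x,y\in\Fq^\times$ we obtain
\begin{equation}\label{mellin}
\langle W^\rho_{\infty x},W^\rho_{0y}\rangle=f_\rho(x/y),\qquad f_\rho(\lambda)=\frac{\pm1}{q(q-1)^2}\sum_\chi\tau(\bar\chi)^2\tau_\rho(\chi)\chi(\pm\lambda).
\end{equation}

The vector $W$ spans the $T_0$-fixed vectors of $V$, and $\sigma$ has no Iwahori-fixed vector. So $W$ generates a regular representation $\rho_0$ under $K$. We write $W_{ux}\in V$ for the corresponding translates of $W$.

\begin{lemma}\label{hyper}
Consider the matrix with entries $\langle W_{ux},W_{u'y}\rangle$, with rows indexed by the pairs $u\ne u'$ and columns by $(x,y)\in X^2$. Its operator norm is $O(q^{1/2})$.
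\end{lemma}

\begin{proof}
First keep only the entries for which $u,u',x,y$ are not distinct. By \eqref{simplex} their absolute values have row sums at most 4 and column sums at most $q$. So this part has norm at most $2q^{1/2}$.

The remaining entries define an equivariant operator on the functions of two distinct points of $X$. This space is the sum of the functions $h(x)+h'(y)$, with $h'$ of mean zero, and of one copy of each regular $\rho$. A function of the first kind has norm $\gg q^{1/2}(\|h\|+\|h'\|)$. By \eqref{simplex}, the sum of the remaining entries of a row over $x$ alone, or over $y$ alone, is $O(1/q)$. So all values of the image are $O(q^{-1/2}(\|h\|+\|h'\|))$, and the operator has norm $O(1)$ on this subspace.

The copy of $\rho$ consists of the functions $(x,y)\mapsto\langle w,W^\rho_{xy}\rangle$ with $w\in\rho$. Taking $w=W^\rho_{uu'}$ shows that the operator acts on it by the scalar
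\[
s_\rho=\sum_{x,y}\langle W_{ux},W_{u'y}\rangle\langle W^\rho_{uu'},W^\rho_{xy}\rangle ,
\]
where the four points are distinct. Each orbit of quadruples occurs $q-1$ times and has a representative with $u=\infty$ and $y=0$. By \eqref{simplex} and \eqref{mellin},
\[
s_\rho=\pm(q-1)\sum_{\lambda\ne0,1}f_{\rho_0}(\lambda)f_\rho(1/\lambda)=\pm\frac{\mathcal S}{q^2(q-1)}+O(1),
\]
where
\[
\mathcal S=\sum_{\Nm z_0\Nm z=t_1t_2t_3t_4\neq0}\omega_0(z_0)\omega(z)\,\psi(\tr z_0+\tr z-t_1-t_2-t_3-t_4).
\]
Here $z_0\in A_0$ and $z\in A$, and $(A_0,\omega_0)$ is the pair attached to $\rho_0$.

Over $\mathbf F_{q^2}$ both algebras split. The variety and the sheaf defining $\mathcal S$ then become those of a hypergeometric sum of type $(4,4)$, with four non-trivial upper characters and four trivial lower ones. These two lists are disjoint. By \cite[Theorem 8.4.2]{Ka}, the compactly supported cohomology is therefore concentrated in degree 7, where it has dimension at most 4. This is a geometric statement, so it applies to $\mathcal S$ itself. Deligne's theorem \cite{De} gives $|\mathcal S|\le4q^{7/2}$, and hence $s_\rho\ll q^{1/2}$.
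\end{proof}

Now let $S_1$ be a set of places with $b=n=1$. Put $q_1=\prod_{v\in S_1}q_v$ and $X_1=\prod_{v\in S_1}X_v$. For $u,y\in X_1$ let $W_{uy}$ be the tensor product of the local vectors. For $\beta\in\ell^2(X_1)$ put $\Lambda_u\beta=\sum_y\beta(y)W_{uy}$.

\begin{proposition}\label{prime}
We have $\avg_{u,u'\in X_1}|\langle\Lambda_u\beta,\Lambda_{u'}\beta\rangle|^2\lle q_1^{-1}\|\beta\|^4$.
\end{proposition}

\begin{proof}
Fix the set $S'$ of places where $u_v=u_v'$, and fix these common values. The local maps $\Lambda_{u_v}$ have norm at most $\sqrt2$. Apply them to $\beta$ at the places of $S'$, and write the result as $\sum_\alpha\alpha\otimes\beta_\alpha$ with the $\alpha$ orthonormal. Then $\sum\|\beta_\alpha\|^2\lle\|\beta\|^2$.

As a function of the other coordinates, $\langle\Lambda_u\beta,\Lambda_{u'}\beta\rangle$ is the image of $\sum_\alpha\beta_\alpha\otimes\bar\beta_\alpha$ under the tensor product of the matrices of Lemma \ref{hyper}. So the sum of its squared absolute values is $\lle\|\beta\|^4\prod_{v\in S_1\setminus S'}q_v$. Summing over the common values and over $S'$ gives $\lle q_1\|\beta\|^4$, and there are at least $q_1^2$ pairs $(u,u')$.
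\end{proof}

\section{The second moment}\label{second}

We now assume $\Omega^2\ne1$ and write $\sigma=\sigma_\Omega$. This representation is cuspidal, tempered and self-dual, with central character $\eta$. Let $S_0$ consist of the infinite places and those dividing $2\Delta_E$. Our constants may depend on $\mathfrak s$. So we keep the family $\F=\F(\N,2\bk)$, but from here to the end of the proof of Theorem \ref{thm2} we remove the primes of $S_0$ from $\N$, $\ff$ and $\fb$, and change $N,C,Q$ accordingly.

Let $S$ be the set of primes dividing $\ff$. For $v\in S$ we use the notation of Section \ref{local} with $b=v(\fb)$, so that $\prod_Sq^e=C/|\fb|$. Let $S_1\subset S$ be the set where $b=n=1$, and let $S_2$ be its complement.

\subsection{Spectral side}

We define $\phi_\pi^\circ\in\pi$ and $\Theta^\circ\in\sigma$ through their Whittaker functions $W_\pi$ and $W_\sigma$. At the same time we define a function $f_0=\prod f_{0,v}$ on $\mathbf K$.
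\begin{itemize}
\item For $v\notin S_0$ take the newvectors with value 1 at the identity, and $f_{0,v}=1$.
\item For finite $v\in S_0$ take the vectors with Kirillov function $1_{\OO_v^\times}$. Each is a combination of at most three diagonal translates of the newvector, so both are fixed by some $K(\p_v^r)$ with $r$ bounded and independent of $\pi$. We take $r\geq1$ and at least the conductor exponent of $\eta_v$. Let $f_{0,v}$ be $\sm abcd\mapsto\eta_v(d)$ on $K_0(\p_v^r)$, and zero elsewhere.
\item For $v\mid\infty$ take the lowest weight vectors, with Kirillov functions $t^{k_v}\exp(-2\pi t)$ and $t^{|m_v|+1/2}\exp(-2\pi t)$ on $t>0$. Let $f_{0,v}$ be the character of weight $2k_v-2|m_v|-1$.
\end{itemize}
The Rankin--Selberg formula for the Petersson norm and the bound $L_{fin}(1,\pi,Ad)\lle1$ give $\|\phi^\circ_\pi\|\lle1$.

For a function $h$ on $(0,\infty)$ put $f_h(z\sn(x)\sa(t)\kappa)=\eta(z)h(|t|)f_0(\kappa)$. Let $g_*=\prod_v\sa(\varpi_v^{-v(\N\ff^2)})$ and
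\[
Z_\pi(h)=\int_{Z(\A)\sn(\A)\bs G(\A)}\overline{W_\pi(g)}W_\sigma(g)f_h(gg_*)\,dg .
\]
This converges absolutely if $h(y)\ll y^2$.

\begin{lemma}\label{zetaint}
For $h(y)=y^s$ with $\Re s=2$,
\[
Z_\pi(h)=c\vol(K_0(\N\ff^2))\,Q^s\,\Gamma_1(s)\,\frac{L^{S_0}(s,\pi\times\sigma)}{L^{S_0}(2s,\eta)}.
\]
Here $c\asymp1$ is a constant and $\Gamma_1(s)=\prod_{v\mid\infty}(4\pi)^{-s}\Gamma(s+k_v+|m_v|-\frac12)$.
\end{lemma}

\begin{proof}
The infinite places give $\Gamma_1(s)$, the finite places of $S_0$ give constants, and the unramified calculation is standard.

Let $r=v(\N\ff^2)\ge1$. One Whittaker function is spherical at $v$, and the other is a newvector of level $\p^r$. On $K_v$, the local factor of $f_h(\kappa\sa(\varpi^{-r}))$ is a combination of the characteristic functions of $K_0(\p^{r'})$ for $0\le r'\le r$. The coefficient for $r'=r$ is $q^{rs}(1-\eta(\varpi)q^{-2s})$. The other terms annihilate the newvector. The remaining integral $\int\overline{W_\pi}W_\sigma(\sa(t))|t|^{s-1}d^\times t$ equals $L_v(s,\pi\times\sigma)$.
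\end{proof}

Suppose now that
\begin{equation}\label{hcond}
h\text{ is supported in }[Y,2Y)\quad\text{and}\quad|h|\le Y^{1/2}.
\end{equation}
Let $\EE^\circ(g)=\sum_{\gamma\in B(F)\bs G(F)}f_h(\gamma g)$. Unfolding gives $Z_\pi(h)=\langle\Theta^\circ\cdot g_*\EE^\circ,\phi_\pi^\circ\rangle$, up to a fixed constant coming from the measures.

We translate all three functions by $\prod_S\sa(\varpi^{-b})\sw$. Up to factors of modulus one, $\Theta^\circ$ becomes the form $\Theta$ with component $W$ at each $v\in S$, and $g_*\EE^\circ$ becomes $g_\N\EE$, where
\[
g_\N=\prod_{v\mid\N}\sa(\varpi_v^{-v(\N)}),\qquad g_S=\prod_S\sa(\varpi^e),\qquad\EE=g_S\EE^\circ .
\]
Note that $\EE$ is fixed by $J$ at each $v\in S$. The translate of $\phi^\circ_\pi$ is fixed by $\sn(\OO_S)$, where $\OO_S=\prod_S\OO_v$. So Bessel's inequality gives
\begin{equation}\label{spec2}
\sum_{\pi\in\F}|Z_\pi(h)|^2\lle\|\Psi\|^2,\qquad\Psi=\int_{\OO_S}\sn(z)(\Theta\cdot g_\N\EE)\,dz .
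\end{equation}

\subsection{Bounds for the two factors}

For $w\in\bigotimes_{v\mid\N\ff}\sigma_v$, let $\Theta_w$ be the form with component $w$ at these places and the components of $\Theta^\circ$ elsewhere. Let $W_w$ be its Whittaker function. When $w$ is specified only on a subset of these places, we use the components of $\Theta$ at the others. Let $\mathcal W$ be the orthonormal basis of $\bigotimes_SV_v$ formed from orthonormal bases of the factors.

\begin{lemma}\label{mass}
If $w$ is fixed by the principal congruence subgroup of level $\N\ff^6$, then for all $\kappa\in\mathbf K$,
\begin{equation}\label{whit}
\int_{\A^\times}|W_w(\sa(t)\kappa)|^2|t|^\eps\,d^\times t\ll Q^{3\eps}\|w\|^2 .
\end{equation}
Moreover $\sum_{w\in\mathcal W}|\Theta_w(g)|^2\lle C/|\fb|$ for all $g$, and $\|\Theta\|\lle1$.
\end{lemma}

\begin{proof}
At the places dividing $\N\ff$, the Kirillov function of $\kappa w$ has norm $\|w\|$ and is supported where $|t|\le|\N\ff^6|\le Q^3$. The places of $S_0$ contribute $O(1)$. The other places contribute at most $\zeta_F(1+\eps)^4$, since $\sigma$ is tempered. This proves \eqref{whit}.

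The function $\Sigma=\sum_{w\in\mathcal W}|\Theta_w|^2$ is invariant under $K_v$ for all $v\notin S_0$. The archimedean vector is fixed by convolution with a fixed compactly supported function. Hence $\Sigma(g)\ll\int_{\mathcal U}\Sigma(gu)\,du$ for a fixed compact set $\mathcal U\subset Z(\A)\bs G(\A)$. We may take $g$ in a Siegel set, with $y=\hgt(g)\gg1$. The map $g\mathcal U\to Z(\A)B(F)\bs G(\A)$ has fibers of size $O(y)$, and its image lies at height $\asymp y$. Parseval's identity and \eqref{whit} give
\[
\Sigma(g)\ll y\sum_{w\in\mathcal W}\int_{\mathbf K}\int_{|t|\asymp y}|W_w(\sa(t)\kappa)|^2\frac{d^\times t}{|t|}\,d\kappa\lle\#\mathcal W .
\]
By \eqref{dimV} we have $\#\mathcal W\lle C/|\fb|$. Each $\Theta_w$ has norm $\|\Theta\|$, so integrating the last display over $[G]$ gives $\|\Theta\|\lle1$.
\end{proof}

Put $M=1+Y^{-2}$. Let $\mathcal R(g)$ be the number of $\gamma\in B(F)\bs G(F)$ with $Y\le\hgt(\gamma g)<2Y$, so that $|\EE^\circ|\le Y^{1/2}\mathcal R$.

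\begin{lemma}\label{eis}
We have $\|\EE^\circ\|^2\ll M$. For $g'\in\prod_SG(F_v)$,
\[
\int_{[G]}|g'\EE^\circ|^2|\EE^\circ|^2\ll M^3(1+Y\Xi(g')).
\]
\end{lemma}

\begin{proof}
Reduction theory gives $\mathcal R\ll M$, and unfolding gives $\int\mathcal R\ll Y^{-1}$. Thus $|\EE^\circ|^2\ll YM\mathcal R$, which proves the first claim. The function $\mathcal R$ is spherical and orthogonal to the cusp forms, and the continuous spectrum is tempered. Hence $\langle g'\mathcal R,\mathcal R\rangle\ll Y^{-2}+\Xi(g')MY^{-1}$, which proves the second.
\end{proof}

\subsection{Global calculations}

\begin{proposition}\label{geom2}
If $h$ satisfies \eqref{hcond} then
\[
\|\Psi\|^2\ll Q^{4\eps}Y^{-\eps}M^2\left(\frac{|\fb|}C+\frac{N^{\theta-1/2}}{|\fb|^{1/2}}\right).
\]
\end{proposition}

\begin{proof}
We have $\|\Psi\|^2=\int_{\OO_S}I(z)\,dz$, where
\[
I(z)=\int_{[G]}\big(\sn(z)\Theta\cdot\overline\Theta\big)\cdot g_\N\big(\sn(z)\EE\cdot\overline\EE\big).
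\]
At each $v\in S$ put $i=\min(v(z),e)$. Let $x$ be the component of $z$ at $S_2$, and put
\[
d(z)=\prod_Sq^{e-i},\qquad d(x)=\prod_{S_2}q^{e-i},
\]
so that $d(z)\le q_1d(x)$. We will use twice that $\int_{\OO_v}q^{i}\,dz_v\le e+1$.

\emph{The range $q_1d(x)<Y$.} Put $g'=g_S^{-1}\sn(z)g_S$, whose components are $\sn(\varpi^{-e}z)$. Then $\Xi(g')\lle d(z)^{-1}$. Recall that $\hgt(g)=|\det g|\,\|(0,1)g\|^{-2}$. Suppose $\gamma,\gamma'$ lie in different cosets of $B(F)$, and let $r,r'$ be the bottom rows of $\gamma g$ and $\gamma'g$. The product formula gives
\[
|\det g|=|r\wedge r'|\le\|r\|\,\|r'\|\le d(z)\|r\|\,\|r'g'\| .
\]
Hence $\hgt(\gamma g)\hgt(\gamma'gg')\le d(z)^2<Y^2$. So only the terms with $\gamma=\gamma'$ occur in the product $\mathcal R\cdot g'\mathcal R$.

In $I(z)$ we bound $|\sn(z)\Theta\cdot\Theta|$ by $|\sn(z)\Theta|^2+|\Theta|^2$, translate by $(g_\N g_S)^{-1}$ and unfold. This bounds $I(z)$ by two integrals of the form
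\[
Y\int_{\{\kappa\,:\,\hgt(\kappa g')\ge1/2\}}\int_{Y\le|t|<2Y}|W_w(\sa(t)\kappa)|^2\frac{d^\times t}{|t|}\,d\kappa ,
\]
where $w$ is as in \eqref{whit} and $\|w\|\lle1$. The set of $\kappa$ has measure at most $\sqrt2\,\Xi(g')$. Hence $I(z)\lle(Q^3/Y)^\eps d(z)^{-1}$, and this range contributes $\lle(Q^3/Y)^\eps|\fb|/C$.

\emph{The range $q_1d(x)\ge Y$.} Here $Y\le Q$, so we need not keep track of the factor $Y^{-\eps}$. The two brackets in $I(z)$ lie in $L^2([G])$. Write $I=I_{res}+I_0$, where $I_{res}$ comes from their projections to the span of the functions $\chi\circ\det$ with $\chi^2=1$.

At each $v\notin S_0$, the second bracket is fixed by a group with determinant $\OO_v^\times$. So only the $O(1)$ characters $\chi$ unramified outside $S_0$ contribute. For these the coefficient of the second bracket is $O(M)$, by Lemma \ref{eis}. The form $\Theta\cdot(\chi\circ\det)$ is either orthogonal to $\sigma$, or lies in $\sigma$ with components proportional to $W$ on $S$. Hence
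\[
I_{res}(z)\ll M\|\Theta\|^2\prod_S|\langle\sn(z)W,W\rangle| .
\]
Each local factor has integral $2q^{-e}$ over $\OO_v$. So $I_{res}$ contributes $\lle M|\fb|/C$.

To treat $I_0$ we fix $x$ and integrate first over the components of $z$ in $S_1$. For $y\in X_1$ let $\EE_y$ be the translate of $\EE$ by any element of $\prod_{S_1}K_v$ which takes $0$ to $y$. The measure on $[G]$ is invariant under this group. So the integral of $I(z)$ over these components is
\[
\avg_{u\in X_1}\frac1{q_1^2}\sum_{y,y'\in X_1}\int_{[G]}\big(\sn(x)\Theta_{W_{uy}}\cdot\overline{\Theta_{W_{uy'}}}\big)\cdot g_\N\big(\sn(x)\EE_y\cdot\overline{\EE_{y'}}\big).
\]
Put $\beta(g)=(\EE_y(g))_y\in\ell^2(X_1)$ and $\beta'=\sn(x)\beta$. Let $\alpha,\alpha'$ run over the orthonormal basis of $\bigotimes_{S_1}V_v$. The last expression equals
\begin{equation}\label{AB}
\frac1{q_1^2}\sum_{\alpha,\alpha'}\int_{[G]}\mathcal A_{\alpha\alpha'}\cdot g_\N\mathcal B_{\alpha\alpha'},
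\end{equation}
where
\[
\mathcal A_{\alpha\alpha'}=\sn(x)\Theta_\alpha\cdot\overline{\Theta_{\alpha'}},\qquad\mathcal B_{\alpha\alpha'}=\avg_u\langle\Lambda_u\beta',\alpha\rangle\overline{\langle\Lambda_u\beta,\alpha'\rangle}.
\]
The functions $\mathcal B_{\alpha\alpha'}$ are fixed by $\prod_{S_2}J_x$. So we may replace $\mathcal A_{\alpha\alpha'}$ by its mean $P_x\mathcal A_{\alpha\alpha'}$ over that group.

Consider the equivariant map $w\otimes\bar w'\mapsto\Theta_w\overline{\Theta_{w'}}\in L^2([G])$. We apply Proposition \ref{depth} to it at the places of $S_2$ one after another, each time holding the other components fixed. With Lemma \ref{mass} this gives
\[
\sum_{\alpha,\alpha'}\|P_x\mathcal A_{\alpha\alpha'}\|^2\lle\prod_{S_2}q^{2i-b-2e}\int_{[G]}\Big(\sum_{w\in\mathcal W}|\Theta_w|^2\Big)^2\lle q_1^2\prod_{S_2}q^{2i-b}.
\]
On the other side, Cauchy--Schwarz and Proposition \ref{prime} give the pointwise bound
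\[
\sum_{\alpha,\alpha'}|\mathcal B_{\alpha\alpha'}|^2=\avg_{u,u'}\langle\Lambda_u\beta',\Lambda_{u'}\beta'\rangle\overline{\langle\Lambda_u\beta,\Lambda_{u'}\beta\rangle}\lle\frac1{q_1}\sum_{y,y'}|\sn(x)\EE_y|^2|\EE_{y'}|^2 .
\]
We integrate this using Lemma \ref{eis}. For the pair $y,y'$ the relevant element $g'$ has $\Xi(g')\lle d(x)^{-1}\prod_{y_v\ne y_v'}q_v^{-1}$. The mean of this over $y,y'$ is $\lle(q_1d(x))^{-1}\le Y^{-1}$. Hence
\[
\sum_{\alpha,\alpha'}\|\mathcal B_{\alpha\alpha'}\|^2\lle q_1M^3 .
\]

All these functions are spherical at the primes dividing $\N$. On the complement of the one-dimensional representations in $L^2([G])$, the matrix coefficients of $g_\N$ between such unit vectors are $\lle N^{\theta-1/2}$. We apply this and Cauchy--Schwarz to \eqref{AB}. The part coming from $I_0$ is then
\[
\lle N^{\theta-1/2}M^{3/2}q_1^{-1/2}\prod_{S_2}q^{i-b/2}=N^{\theta-1/2}M^{3/2}|\fb|^{-1/2}\prod_{S_2}q^i .
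\]
Integrating over $x$ completes the proof.
\end{proof}

\section{Main results}\label{main}

\subsection{Average $L$-values}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{spec1} and Proposition \ref{geom1} the sum is $\lle N|\fa|^2+|\fg|$, and $|\fg|=C^{1/2}/|\fa|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $L(s,\pi\times\sigma)$ is entire and self-dual. Its conductor is $(A_\pi Q)^2$, where $A_\pi$ lies in a fixed finite set. The functional equation gives
\[
L(1/2,\pi\times\sigma)=\frac{1\pm1}{2\pi i}\int_{(3/2)}L(1/2+s,\pi\times\sigma)(A_\pi Q)^s\exp(s^2)\frac{ds}s .
\]
We factor
\[
L(s,\pi\times\sigma)=\Gamma_1(s)\Gamma_2(s)\frac{L^{S_0}(s,\pi\times\sigma)}{L^{S_0}(2s,\eta)}\sum_{r\ge1}\frac{a_\pi(r)}{r^s}.
\]
Here $\Gamma_2(s)$ is a constant times $\prod_{v\mid\infty}\pi^{-s}\Gamma(s+|k_v-|m_v|-\frac12|)$. The Dirichlet series is $L^{S_0}(2s,\eta)$ times the Euler factors at the finite places of $S_0$. So $|a_\pi(r)|\le a(r)$, where $a(r)$ is independent of $\pi$ and $\sum a(r)r^{-s}$ converges for $s>1/2$.

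Put
\[
h_X(y)=\frac{y^{1/2}}{2\pi i}\int_{(3/2)}\Gamma_2(1/2+s)\left(\frac yX\right)^s\exp(s^2)\frac{ds}s .
\]
Shifting the contour shows that $h_X(y)\ll_Ay^{1/2}\min(1,(y/X)^A)$ for every $A>0$. By Lemma \ref{zetaint},
\begin{equation}\label{afe}
|\LL(\pi)|\lle Q^{1/2}\sum_{r\ge1}\frac{a(r)}{r^{1/2}}|Z_\pi(h_{r/A_\pi})| .
\end{equation}

For $X\gg1$ we cut $h_X$ into its restrictions to the dyadic intervals $[Y,2Y)$. Each piece is $O(\min(1,(Y/X)^3))$ times a function satisfying \eqref{hcond}. By \eqref{spec2}, Proposition \ref{geom2} and the triangle inequality,
\[
\Big(\sum_{\pi\in\F}|Z_\pi(h_X)|^2\Big)^{1/2}\ll Q^{3\eps}X^{-\eps/2}\left(\frac{|\fb|}C+\frac{N^{\theta-1/2}}{|\fb|^{1/2}}\right)^{1/2}.
\]
We insert this in \eqref{afe}, treating each value of $A_\pi$ separately. The factor $X^{-\eps/2}$ makes the sum over $r$ converge, and we obtain
\[
\sum_{\pi\in\F}|\LL(\pi)|^2\lle Q\left(\frac{|\fb|}C+\frac{N^{\theta-1/2}}{|\fb|^{1/2}}\right)=N|\fb|+\frac{N^{1/2+\theta}C}{|\fb|^{1/2}}.\qedhere
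\]
\end{proof}

\subsection{Subconvexity}

\begin{proof}[Proof of Theorem \ref{thm3}]
The terms of both moments are non-negative, so we may drop all but one. Part 1 is Theorem \ref{thm2} with $\fb=\ff$, together with the inequality $1/4+\theta/2<3/8$.

For part 2 put $A=(C^{1/2}/N)^{1/3}$, so that $1\le A\le|\ff|$. Choose $\fa\mid\ff$ of largest norm subject to $|\fa|\le AP^{1/3}$. Then $|\fa|\ge AP^{-2/3}$. Both terms in Theorem \ref{thm1} are now at most $P^{2/3}Q^{1/3}$.

For part 3 put $X=Q^{2/(3-2\theta)}$, so that $QX^{\theta-1/2}=X$. The second term in Theorem \ref{thm2} equals $QN^\theta(N|\fb|)^{-1/2}$. If $N\ge X$ we take $\fb=\OO_F$, and both terms are at most $N$. Otherwise we choose $\fb\mid\ff$ of largest norm subject to $N|\fb|\le X$. If $\fb\ne\ff$ then $N|\fb|>X/P$, and the second term is at most $P^{1/2}X$. If $\fb=\ff$ we use $N\ge Q^{1/3}$, and the second term is
\[
Q^{3/4}N^{\theta-1/4}\le Q^{(2+\theta)/3}\le X.\qedhere
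\]
\end{proof}

\subsection{Classical reformulation}

Take $F=\Q$ and let $E$ have discriminant $-d$. Let $f$ be a newform of weight $2k$, squarefree level $N$ and trivial character. Let $g_\Omega$ be the weight one theta series of a non-quadratic ring class character of conductor $c$, with $(c,2dN)=1$. We normalize the $L$-function to have center $1/2$. With $\theta=7/64$, Theorem \ref{thm3} gives the following.

\begin{corollary}
If $N\le c^2$ then
\[
L_{fin}(1/2,f\times g_\Omega)\ll_{d,k,\eps}(Nc^2)^{3/8+\eps}.
\]
If $c$ is a power of a prime $p$, and $N$ is a product of an odd number of primes inert in $E$, then
\[
L_{fin}(1/2,f\times g_\Omega)\ll_{d,k,p,\eps}\begin{cases}(Nc^2)^{1/3+\eps}&\text{if }N\le c,\\(Nc^2)^{32/89+\eps}&\text{if }N\le c^{128/25}.\end{cases}
\]
\end{corollary}

\end{document}
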